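# A short proof of the exact decay rate of eternal fast diffusion profiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hsu proved that for $0<m<\frac{n-2}{n}$ and $\beta>0$, the positive radial solutions of
$$\tfrac{n-1}{m}\Delta v^m+\tfrac{2\beta}{1-m}v+\beta x\cdot\nabla v=0\quad\text{in }\mathbb R^n$$
satisfy $|x|^2v^{1-m}\sim\frac{2(n-1)(n-2-nm)}{\beta(1-m)}\log|x|$. We prove this, with an error term, by one sign check and two integrations. We also give short proofs of the other theorems of Hsu's paper and of the higher-order expansion at infinity.

## 1. Introduction

Let $n\ge3$, $0\le m<1$, $\alpha\in\mathbb R$, $\beta>0$ and $\eta>0$. A *profile* is a positive radial function $v=v(r)\in C^2(\mathbb R^n)$, $r=|x|$, such that
$$(n-1)\operatorname{div}(v^{m-1}\nabla v)+\alpha v+\beta x\cdot\nabla v=0,\qquad v(0)=\eta. \tag{1}$$
The first term is $\frac{n-1}{m}\Delta v^m$ if $m>0$, and $(n-1)\Delta\log v$ if $m=0$. Profiles with $\alpha=\frac{2\beta}{1-m}$ give eternal self-similar solutions of the fast diffusion equation.

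**Theorem 1.** *Let $0\le m<\frac{n-2}{n}$ and $\alpha=\frac{2\beta}{1-m}$. Every profile satisfies*
$$r^2v(r)^{1-m}=\frac{2(n-1)(n-2-nm)}{\beta(1-m)}\,\log r+O(\log\log r)\qquad(r\to\infty).$$

Dividing by $\log r$ gives Hsu's exact decay rate [H1, Theorem 2.3] in its full range. For $m=\frac{n-2}{n+2}$, the metric $v^{4/(n+2)}dx^2$ is a steady Yamabe soliton and the constant is $(n-1)(n-2)/\beta$.

### Previous work

In the Yamabe case, Daskalopoulos and Sesum [DS] showed that $r^2v^{1-m}$ is comparable to $\log r$ (for $n\ge6$, in the version cited in [H1]). Hsu [H1] found the exact limit for all $0<m<\frac{n-2}{n}$. The case $m=0$ is in [H0].

Higher-order expansions were obtained by Choi and Daskalopoulos [CD] for $m=\frac{n-2}{n+2}$, taking Hsu's theorem as input, and by Hsu [H2] for the other $m>0$. Hui and Park [HP] proved analogous results for singular profiles.

I know of no earlier proof of the full decay rate that is simpler than the one in [H1]. Writing $W=r^2v^{1-m}$, that proof has three stages:

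1. It shows that $W$ is increasing.
2. By separate comparison arguments, it bounds $rW'/W$ from above, $rW'$ from below, and $rW'$ from above.
3. It identifies the subsequential limits of $rW'$ by integrating factors and l'Hôpital's rule, in three cases depending on $m$.

### What is new

The contribution is the proof of Theorem 1 in Section 2, which dispenses with stages 2 and 3. It rests on two observations. First, after multiplication by $rv^{-m}$, the lower-order terms of (1) form an exact derivative:
$$rv^{-m}\Big(\frac{2\beta}{1-m}v+\beta rv'\Big)=\frac{\beta}{1-m}W'.$$
So the equation can be integrated to give $W$ itself. Second, the error in the resulting formula is controlled by $\log W$. No limit of $rW'$ has to be found, and there are no cases.

The variables below are the usual ones for self-similar solutions (see [V]), though no phase-plane theory is used. The sign information in Step 1 and in (7) is that of [H1, Lemma 1.1], and is proved again here.

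Section 2 is complete by itself. Section 3 reproves the remaining theorems of [H1], including the existence of profiles. Section 4 recovers the limit of $rW'$ and the higher-order expansion. No result from the cited works is used in any proof.

## 2. Proof of Theorem 1

Put $\kappa=\beta/(n-1)$ and $\gamma=\alpha/\beta$. For radial functions, (1) reads
$$(r^{n-1}v^{m-1}v')'=-\kappa r^{n-1}(\gamma v+rv'). \tag{2}$$
Regard
$$z=-\frac{rv'}{v},\qquad w=\kappa r^2v^{1-m}$$
as functions of $s=\log r$, and write a dot for $d/ds$. Note that $w>0$, and that $z\to0$ as $s\to-\infty$. Multiplying (2) by $-r$ gives
$$\frac{d}{ds}\big(r^{n-2}v^mz\big)=r^{n-2}v^m\,w\,(\gamma-z). \tag{3}$$
Let $g(z)=z(n-2-mz)$. Expanding (3), and differentiating $w$, we get
$$\dot z+g(z)=w(\gamma-z),\qquad \dot w=w\,\big(2-(1-m)z\big). \tag{4}$$

So far $\gamma$ is arbitrary. Now let $\gamma=\frac2{1-m}$. Then (4) gives
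$$\dot w=(1-m)\big(\dot z+g(z)\big), \tag{5}$$
$$\frac{d}{ds}\log w=(1-m)(\gamma-z). \tag{6}$$
Set
$$a=(1-m)g(\gamma)=\frac{2(n-2-nm)}{1-m}>0.$$
The theorem says that $w(s)=as+O(\log s)$ as $s\to\infty$.

**Step 1: $0<z<\gamma$.** At a first point where $z=\gamma$ we would have $\dot z\ge0$, whereas (4) gives $\dot z=-g(\gamma)<0$. So $z<\gamma$ everywhere. By (3), $r^{n-2}v^mz$ is then strictly increasing. It tends to $0$ as $r\to0$, so $z>0$.

**Step 2: integrate (5).** Since $z$ is bounded,
$$w(s)=(1-m)\int_0^s g(z(t))\,dt+O(1).$$
In particular, $w(s)=O(s)$.

**Step 3: integrate (6).** Let $L$ be a Lipschitz constant for $g$ on $[0,\gamma]$. By Steps 1 and 2,
$$|w(s)-as|\le L(1-m)\int_0^s(\gamma-z(t))\,dt+O(1)=L\log\frac{w(s)}{w(0)}+O(1).$$
Since $w(s)=O(s)$, this gives $|w(s)-as|=O(\log s)$. ∎

## 3. Existence, the singular limit, and power decay

The next theorem contains Theorems 1.2, 1.3 and 3.1 of [H1]. Part (c) for forward self-similar solutions goes back to Vázquez [V].

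**Theorem 2.** *Let $n\ge3$, $\beta>0$ and $\eta>0$.*

**(a)** *If $0\le m<1$ and $m\alpha\le(n-2)\beta$, there is exactly one profile $v_{m,\alpha}$. If $\alpha\neq0$, then $r^2v_{m,\alpha}^{2\beta/\alpha}$ has positive derivative for $r>0$.*

**(b)** *For any $\alpha_0\in\mathbb R$, as $(m,\alpha)\to(0,\alpha_0)$,*
$$v_{m,\alpha}=v_{0,\alpha_0}+O(m+|\alpha-\alpha_0|)$$
*uniformly on compact subsets of $\mathbb R^n$.*

**(c)** *If $0\le m\le\frac{n-2}{n}$ and $\alpha<\frac{2\beta}{1-m}$, then $r^{\alpha/\beta}v_{m,\alpha}(r)$ has a finite positive limit as $r\to\infty$.*

If $m\le\frac{n-2}{n}$, then $\frac{2m}{1-m}\le n-2$. So (a) supplies the profiles in Theorem 1 and in (c).

**Proof of (a).** Put $y=\log v$. Integrating (2) from $0$, with an integration by parts on the right, gives $y'(r)=rF[y](r)$, where
$$F[y](r)=\kappa e^{-my(r)}\Big((n-\gamma)\int_0^1t^{n-1}e^{y(rt)}\,dt-e^{y(r)}\Big).$$
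Thus
$$y(r)=\log\eta+\int_0^r\rho\,F[y](\rho)\,d\rho. \tag{$*$}$$
Conversely, a continuous solution of $(*)$ is $C^1$. Then $F[y]$ is $C^1$, so $y$ is $C^2$ with $y'(0)=0$. Hence $e^{y(|x|)}$ is a $C^2$ solution of (1).

The value $F[y](r)$ depends only on $y|_{[0,r]}$, $m$ and $\gamma$. On bounded sets of these data, with the supremum norm for $y$, it is bounded and Lipschitz, uniformly in $r$. By the contraction principle, a solution of $(*)$ on $[0,R]$, $R\ge0$, therefore extends uniquely to a slightly longer interval. A bounded solution on a finite interval $[0,R)$ has bounded derivative, and so extends to $[0,R]$. Hence there is a unique maximal solution, and it is global unless it is unbounded on a finite interval.

If $\gamma=0$, this solution is the constant $\log\eta$. If $\gamma\ne0$, we claim that
$$0<z/\gamma<1 \tag{7}$$
for all $r>0$ in the interval of existence. Put $h=1-z/\gamma$ and $\delta=n-2-m\gamma\ge0$. The first equation of (4) becomes
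$$\dot h+(w+\delta-mz)h=\delta.$$
So $h$ times a positive integrating factor is nondecreasing. Since $h\to1$ as $s\to-\infty$, we get $h>0$. By (3), $r^{n-2}v^mz/\gamma$ then increases strictly from $0$. This proves (7).

By (7), $|y'|=|z|/r\le|\gamma|/r$. So $y$ is bounded on finite intervals, and the solution is global. Finally,
$$\frac{d}{ds}\log\big(r^2v^{2/\gamma}\big)=2h>0.\qquad∎$$

**Proof of (b).** Fix $R>0$ and put $\varepsilon=m+|\alpha-\alpha_0|$. For small $\varepsilon$, part (a) applies. Let
$$D(r)=\max_{[0,r]}\,\big|\log v_{m,\alpha}-\log v_{0,\alpha_0}\big|.$$
As long as $r\le R$ and $D(r)\le1$, equation $(*)$ and the Lipschitz property of $F$ give
$$D(r)\le C\int_0^r\big(D(\rho)+\varepsilon\big)\,d\rho,$$
with $C$ independent of $\varepsilon$. Gronwall's inequality gives $D(r)\le\varepsilon e^{CR}$. For small $\varepsilon$ this is less than $1$, so by continuity the bound holds on all of $[0,R]$. ∎

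**Proof of (c).** By (7), $z$ lies between $0$ and $\gamma$ (and $z\equiv0$ if $\gamma=0$). Hence
$$\dot w/w\ge\min\{2,\;2-(1-m)\gamma\}>0,$$
so $1/w$ decays exponentially as $s\to\infty$. Since $\frac d{ds}\log(r^\gamma v)=\gamma-z$, equations (4) give
$$\frac{d}{ds}\Big(\log(r^\gamma v)-\frac zw\Big)=\frac{z(n-z)}{w}.$$
The right side is integrable on $[0,\infty)$, and $z/w\to0$. So $\log(r^\gamma v)$ has a finite limit. ∎

**Remarks.**

1. The singular limit in [H1] also allows $\alpha=0$ with any real $\beta$. Then $(*)$ holds with $\gamma=0$, and uniqueness gives $v\equiv\eta$ for every $m$.
2. Take $\alpha=\frac{2\beta}{1-m}$ in (b), and apply Theorem 1 both for $m>0$ and for $m=0$. This shows that both iterated limits of $r^2v^{1-m}/\log r$, as $m\to0$ and $r\to\infty$, equal $2(n-1)(n-2)/\beta$. This is [H1, Corollary 2.5].

## 4. The derivative and the higher-order terms

Identity (5) also gives the limit of $\dot w$ found in [H1], and the expansion studied in [CD] and [H2], for all $m$ at once.

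**Theorem 3.** *Under the hypotheses of Theorem 1, let $w$ and $a$ be as in Section 2, and put*
$$b=\frac{n-2-(n+2)m}{1-m},\qquad c=\frac m{1-m}.$$
*Then $\dot w\to a$ as $s\to\infty$, and there is a constant $K$ such that*
$$w=as-b\log s+K+\frac{b^2}{a}\,\frac{\log s}{s}+\Big(c-1-\frac{bK}{a}\Big)\frac1s+o\Big(\frac1s\Big).$$

In particular, the error term in Theorem 1 has the optimal order unless $m=\frac{n-2}{n+2}$.

**Proof.** Let $p=\dot w/w=(1-m)(\gamma-z)$. By Step 1, $0<p<2$. Since $g'(\gamma)=b$, expanding the quadratic $g$ about $\gamma$ turns (5) into
$$\dot p+wp=a-bp-cp^2. \tag{8}$$

Let $E(s)=\exp\int_0^sw$. Then
$$\frac d{ds}(pE)=(a-bp-cp^2)E,\qquad \dot E=wE,\qquad \frac d{ds}\frac Ew=\Big(1-\frac pw\Big)E.$$
By Theorem 1, $w\sim as$, so $E$ and $E/w$ tend to infinity. We use l'Hôpital's rule in the form that requires only the denominator to tend to infinity. Applied to $p=pE/E$, it gives $p\to0$. Applied next to $\dot w=pE/(E/w)$, it gives $\dot w\to a$. Hence $p\sim1/s$.

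Now write (8) as
$$\frac d{ds}\big(w+p+b\log w-as\big)=-cp^2.$$
The right side is integrable at infinity, and $\int_s^\infty p^2\sim1/s$. So for some constant $K_1$,
$$w=as-b\log w+K_1+\frac{c-1+o(1)}{s}. \tag{9}$$
Inserting $\log w=\log(as)+o(1)$ gives $w=as-b\log s+K+o(1)$, where $K=K_1-b\log a$. Therefore
$$\log w=\log(as)+\frac{K-b\log s+o(1)}{as}.$$
Inserting this into (9) gives the stated expansion. ∎
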